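\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\begin{document}
\begin{center}
{\LARGE A proof without a computer of the existence of homoclinic
tangency for the H\'enon map}\\
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the H\'enon family has a generically
unfolding quadratic homoclinic tangency for every $b$ near $-0.3$ and
some $a$ within $10^{-5}$ of $1.3145271093265$. The earlier proofs,
due to Arai and Mischaikow and to Wilczak and Zgliczy\'nski, are
computer assisted. The present one rests on the contraction principle,
one linear inequality and a table which can be checked with pencil and
paper.
\end{abstract}

\section{Introduction}

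The purpose of this note is to prove by hand that the H\'enon map
$H_{a,b}(x,y)=(a-x^2+by,x)$ has a quadratic homoclinic tangency,
unfolding generically with $a$, near $(a,b)=(1.3145,-0.3)$. Such a
tangency is the starting point of the bifurcation theory in \cite{PT}.

This tangency was first established by Arai and Mischaikow \cite{AM},
by means of the Conley index and computational homology. Wilczak and
Zgliczy\'nski \cite{WZ} found a much faster computer assisted proof,
with a wider interval for $a$. They lift the map to the projective
bundle, add the parameter as a fourth coordinate, and verify covering
relations and cone conditions along a chain of sixteen sets. Further
computations control the invariant manifolds at the two ends of the
chain. We prove their theorem on the H\'enon map
(Theorem~\ref{thm:main} below) exactly as stated there, with the same
interval. The value of its midpoint comes from \cite{AM,WZ}, but no
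result of these papers is used.

Our proof treats an orbit as a solution of a scalar recurrence. The
homoclinic orbit in question comes close to the critical line $x=0$
only once, and at all other times the linearized recurrence is
diagonally dominant. We therefore solve every equation but one, and
call the defect in the remaining equation $G$. It is the horizontal
gap between an arc of the stable manifold and an arc of the unstable
manifold. A single weighted inequality (Lemma~\ref{lem:key}), applied
three times, shows that $G$ is convex along the arcs, that it
decreases with $a$, and that its minimum changes sign. The weights
decay quickly, so a rough approximation of the orbit suffices. The
numerical work amounts to squaring twelve numbers of at most seven
digits, together with some short products and sums.

The framework is borrowed. Contraction arguments for the H\'enon
recurrence come from the theory of the anti-integrable limit, see
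Sterling, Dullin and Meiss \cite{SDM}. Allowing one jump in an orbit is
the idea of Lin's method \cite{L,K}. Beyn and H\"uls \cite{BH},
following Kleinkauf, describe tangencies as turning points in a
sequence space, with nondegeneracy expressed by sums against a solution
of the adjoint equation. Our weights are an explicit substitute for
that solution. Transversal homoclinic orbits were obtained from
pseudo-orbits, with a computer, in \cite{CKP}. What we add is the
observation that for this tangency all the estimates follow from one
elementary inequality. Among other approaches to tangencies in the
H\'enon family we mention the analytic parametrizations of Forn\ae ss
and Gavosto \cite{FG}, and the complex methods applied to the boundary
of the horseshoe locus by Bedford and Smillie \cite{BS} for small $|b|$
and, with computer assistance, by Arai and Ishii \cite{AI} for all
$b\neq0$.

The paper \cite{WZ} contains a second existence theorem, for the forced
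damped pendulum. \emph{The tangency for the pendulum is not proved
here}; of that theorem we recover only the hyperbolic fixed point.

In Section~\ref{sec:signs} generic unfolding is reduced to five sign
conditions, and Section~\ref{sec:seq} contains the weighted inequality.
The theorem is stated and proved in Section~\ref{sec:henon}.
Section~\ref{sec:pendulum}, which is independent of the rest, concerns
the pendulum.

\section{Generic unfolding of quadratic tangency as a question of signs}
\label{sec:signs}

Smooth means $C^\infty$. We use the same definition as \cite{WZ}.

\begin{definition}\cite[Sec.~3.1]{PT}
Two plane curves depending smoothly on a parameter $a$ have at $a=a_*$
a \emph{quadratic tangency which unfolds generically} if, in some
$a$-dependent local coordinates $(X,Y)$, they are given for $a$ near
$a_*$ by $Y=0$ and $Y=c_1X^2+c_2(a-a_*)$, where $c_1c_2\neq0$.
\end{definition}

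\begin{lemma}\label{lem:signs}
Let $g(s,a)$ and $G(s,a)$ be smooth in a neighborhood of the rectangle
$[-\sigma,\sigma]\times[a_-,a_+]$. Assume that for all $(s,a)$ in the
rectangle
\begin{gather}
 G_{ss}(s,a)>0,\qquad G_a(s,a)<0, \label{eq:der}\\
 G(s,a_-)>0,\qquad G(\pm\sigma,a)>0,\qquad G(0,a_+)<0. \label{eq:val}
\end{gather}
Then for some $a_*\in(a_-,a_+)$ the curves $x=g(s,a)$ and
$x=g(s,a)-G(s,a)$ in the $(x,s)$-plane have a quadratic tangency which
unfolds generically.
\end{lemma}
\textbf{Proof:} By \eqref{eq:val} the continuous function
$a\mapsto\min_sG(s,a)$ vanishes at some $a_*\in(a_-,a_+)$, and this
minimum is attained at an interior point $s_*$. Thus $G=G_s=0$ at
$(s_*,a_*)$. As $G_{ss}>0$, there is a smooth function $s(a)$ with
$s(a_*)=s_*$ and $G_s(s(a),a)=0$. Near $(s_*,a_*)$, Taylor's formula
gives
\[
 G(s,a)=k(s,a)\,(s-s(a))^2-l(a)\,(a-a_*)
\]
with smooth $k$ and $l$. Both are positive, because their values at
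$(s_*,a_*)$ are $G_{ss}/2$ and $-G_a$. In the coordinates
$X=(s-s(a))\sqrt{k/l}$, $Y=(g-x)/l$ the two curves are $Y=0$ and
$Y=X^2-(a-a_*)$. \qed

\section{Orbits as bounded sequences}
\label{sec:seq}

\subsection{Notation}

Let $\ell^\infty$ be the space of bounded real sequences
$z=(z_n)_{n\in\mathbb Z}$ with the supremum norm. Put
\[
 E_n(z)=z_n^2+z_{n+1}-bz_{n-1}-a ,
\]
so that
\begin{equation}\label{eq:orbit}
 H_{a,b}(z_n,z_{n-1})=\bigl(z_{n+1}-E_n(z),\,z_n\bigr).
\end{equation}
For $b=-0.3$, differences and derivatives of $E=(E_n)$ are expressed by
the operators
\[
 (L_dh)_n=d_nh_n+h_{n+1}+0.3\,h_{n-1},\qquad d,h\in\ell^\infty .
\]

\subsection{The weighted inequality}

Let $w_n=0.4^{\,n}$ for $n\geq0$ and $w_n=0.12^{\,|n|}$ for $n\leq0$.
Then
\begin{equation}\label{eq:w}
 w_{n-1}+0.3\,w_{n+1}=2.62\,w_n\quad(n\neq0),\qquad
 \sum_{n\neq0}w_n=\frac23+\frac3{22}<0.81 .
\end{equation}

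\begin{lemma}\label{lem:key}
If $h_0=0$ and $|d_n|\geq2.62$ for all $n\neq0$, then
\[
 |(L_dh)_0|\leq\sum_{n\neq0}w_n\,|(L_dh)_n| .
\]
\end{lemma}
\textbf{Proof:} Put $t_n=2.62|h_n|-|h_{n+1}|-0.3|h_{n-1}|$. From
\eqref{eq:w} and $h_0=0$ we get
\[
 \sum_{n\in\mathbb Z}w_nt_n
 =\sum_{n\in\mathbb Z}(2.62\,w_n-w_{n-1}-0.3\,w_{n+1})\,|h_n|=0 ,
\]
that is, $-t_0=\sum_{n\neq0}w_nt_n$. By the triangle inequality
$|(L_dh)_0|\leq-t_0$, and $t_n\leq|(L_dh)_n|$ for $n\neq0$. \qed

\section{Application to the H\'enon map}
\label{sec:henon}

Let $a_0=1.3145271093265$ and
$p=p(a,b)=\frac12\bigl(b-1-\sqrt{(b-1)^2+4a}\bigr)$. Then $(p,p)$ is a
fixed point of $H_{a,b}$.

\begin{theorem}\label{thm:main}
For every $b$ in some open neighborhood of $-0.3$ there is
$a\in[a_0-10^{-5},a_0+10^{-5}]$ for which the stable and unstable
manifolds of the fixed point $(p,p)$ of $H_{a,b}$ have a quadratic
tangency, and this tangency unfolds generically with $a$.
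\end{theorem}

The proof has three steps. We write down an approximate homoclinic
orbit, construct arcs of the two manifolds near it, and estimate the
gap between the arcs.

\subsection{An approximate orbit}

Table~\ref{tab} defines sequences $\bar z$ and $v$, which play the role
of the orbit and of its tangent vector. Put
\[
 r_n=\bar z_n^2+\bar z_{n+1}+0.3\,\bar z_{n-1}-a_0,\qquad
 q_n=2\bar z_nv_n+v_{n+1}+0.3\,v_{n-1}.
\]
The table lists the exact values of $r_n+a_0$ and $q_n$. We read off
that $|r_n|<0.008$ for all $n$, and that
\begin{equation}\label{eq:sums}
 \sum_{n\in\mathbb Z}w_n|r_n|<10^{-6},\qquad
 \sum_{n\in\mathbb Z}w_n|q_n|<0.0015 .
\end{equation}

\begin{table}[htbp]
\begin{center}\small
\begin{tabular}{|r|l|l|r|l|l|r|}
\hline
$n$ & $\bar z_n$ & $r_n+a_0$ & $R_n$ & $v_n$ & $q_n$ & $Q_n$\\
\hline
$\leq-6$ & $-1.965$    & $1.306725$       & $3$  & $0$      & $0$            & $0$\\
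$-5$     & $-1.965$    & $1.314725$       & $1$  & $0$      & $0$            & $0$\\
$-4$     & $-1.957$    & $1.314949$       & $9$  & $0$      & $0$            & $0$\\
$-3$     & $-1.9254$   & $1.31460516$     & $14$ & $0$      & $+0.1$         & $18$\\
$-2$     & $-1.80546$  & $1.3145258116$   & $2$  & $+0.1$   & $+0.015908$    & $23$\\
$-1$     & $-1.36754$  & $1.3145276516$   & $7$  & $+0.377$ & $-0.00112516$  & $14$\\
$0$      & $-0.014$    & $1.314527$       & $11$ & $+1$     & $+0.0001$      & $10$\\
$1$      & $+1.724593$ & $1.314527015649$ & $4$  & $-0.085$ & $-0.00118081$  & $48$\\
$2$      & $-1.655494$ & $1.314527284036$ & $3$  & $-0.008$ & $+0.000987904$ & $16$\\
$3$      & $-1.943511$ & $1.314526807121$ & $2$  & $0$      & $-0.0024$      & $16$\\
$4$      & $-1.96606$  & $1.3145286236$   & $4$  & $0$      & $0$            & $0$\\
$5$      & $-1.96781$  & $1.3145081961$   & $20$ & $0$      & $0$            & $0$\\
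$6$      & $-1.96795$  & $1.3145342025$   & $3$  & $0$      & $0$            & $0$\\
$\geq7$  & $-1.96795$  & $1.3144922025$   & $10$ & $0$      & $0$            & $0$\\
\hline
sum & & & $93$ & & & $145$\\
\hline
\end{tabular}
\end{center}
\caption{All the numerical data of the proof. The integers $R_n$ and
$Q_n$ are upper bounds for $10^8w_n|r_n|$ and $10^5w_n|q_n|$. In the
rows $n\leq-6$ and $n\geq7$ they bound the sum over the whole tail,
where $\sum_{n\leq-6}w_n<3.4\cdot10^{-6}$ and
$\sum_{n\geq7}w_n<2.8\cdot10^{-3}$.\label{tab}}
\end{table}

\subsection{Arcs of the stable and unstable manifolds}

Let $P$ be the set of triples $(s,a,b)$ with $|s|<0.02$,
$|a-a_0|<10^{-3}$ and $|b+0.3|<10^{-3}$. On $P$ we have $p<-1.9$. The
characteristic polynomial $\lambda^2+2p\lambda-b$ of $DH_{a,b}(p,p)$ is
positive at $0$ and negative at $1$, so $(p,p)$ is a hyperbolic saddle.

\begin{lemma}\label{lem:arcs}
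There is a smooth map $z\colon P\to\ell^\infty$ such that
\[
 \|z-\bar z\|\leq0.05,\qquad z_0=\bar z_0+s,\qquad
 E_n(z)=0\quad\text{for }n\neq0 .
\]
Moreover, $z_n\to p$ as $|n|\to\infty$, uniformly on $P$.
\end{lemma}
\textbf{Proof:} For $z=\bar z+e$ the equations say that $e$ is a fixed
point of the map
\[
 \Phi(e)_0=s,\qquad
 \Phi(e)_n=-\frac{E_n(\bar z)+e_n^2+e_{n+1}-be_{n-1}}{2\bar z_n}
 \quad(n\neq0).
\]
On $P$ we have $|E_n(\bar z)|<0.02$ and $1+|b|<1.31$. Also
$|2\bar z_n|>2.7$ for $n\neq0$. Hence on the ball $\|e\|\leq0.05$
\[
 \|\Phi(e)\|\leq\frac{0.02+0.05^2+1.31\cdot0.05}{2.7}<0.05,\qquad
 \|D\Phi(e)\|\leq\frac{0.1+1.31}{2.7}<1 .
\]
So $\Phi$ has a unique fixed point in the ball. Since $\Phi$ is
polynomial in $(e,s,a,b)$, the fixed point is smooth on $P$ by the
implicit function theorem.

The constant sequence $p$ solves all the equations $E_n=0$. Therefore
\[
 (z_n+p)(z_n-p)=-(z_{n+1}-p)+b(z_{n-1}-p)\qquad(n\neq0).
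\]
For $|n|\geq2$ we have $z_n+p<-3$. Thus the finite number
$\delta=\limsup_{|n|\to\infty}\sup_P|z_n-p|$ satisfies
$3\delta\leq1.31\,\delta$, and so $\delta=0$. \qed

With this $z=z(s,a,b)$ we define the gap and the two arcs by
\begin{equation}\label{eq:arcs}
 G=E_0(z),\qquad S(s)=(z_1,\,\bar z_0+s),\qquad
 U(s)=(z_1-G,\,\bar z_0+s).
\end{equation}
By \eqref{eq:orbit}, for $n\geq1$
\[
 H_{a,b}^{\,n}(S(s))=(z_{n+1},z_n),\qquad
 H_{a,b}^{-n}(U(s))=(z_{1-n},z_{-n}).
\]
These points converge uniformly to $(p,p)$. Hence a fixed forward
iterate of $S$ lies in the local stable manifold, and a fixed backward
iterate of $U$ lies in the local unstable manifold. So $S$ and $U$ are
arcs of $W^s(p,p)$ and $W^u(p,p)$, depending smoothly on $(a,b)$.

\subsection{The signs of the gap}

\begin{lemma}\label{lem:gap}
For $b=-0.3$ the function $G$ satisfies \eqref{eq:der} and
\eqref{eq:val} with $\sigma=0.01$ and $a_\pm=a_0\pm10^{-5}$.
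\end{lemma}
\textbf{Proof:} For $n\neq0$ we have $|\bar z_n|>1.36$. Hence
Lemma~\ref{lem:key} applies with $d=z+\xi$ whenever
$\|\xi-\bar z\|\leq0.05$, and in particular with $d=2z$. Recall that
the sequence $E(z)$ equals $G$ at $n=0$ and vanishes elsewhere.

\emph{Monotonicity.} Let $h=\partial_az$, so that $h_0=0$.
Differentiating $E(z)$ in $a$, we see that $L_{2z}h$ equals $G_a+1$ at
$n=0$ and $1$ elsewhere. By Lemma~\ref{lem:key} and \eqref{eq:w},
$|G_a+1|\leq0.81$. Thus $G_a<0$.

\emph{Convexity.} Let $u=\partial_sz$ and $M=\sup_{n\neq0}|u_n|$. We
have $u_0=1$ and $(L_{2z}u)_n=0$ for $n\neq0$. This gives
$2.62M\leq1.3\max(M,1)$, so $M\leq1$. Now let $h=\partial_s^2z$, so
that $h_0=0$. The sequence $L_{2z}h$ equals $G_{ss}-2$ at $n=0$ and
$-2u_n^2$ elsewhere. By Lemma~\ref{lem:key}, $|G_{ss}-2|\leq2\cdot0.81$.
Thus $G_{ss}>0$.

\emph{Values.} Let $\xi=\bar z+sv$ and $\alpha=a-a_0$. Then
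\[
 E_n(\xi)=r_n+q_ns+v_n^2s^2-\alpha .
\]
The sequence $h=z-\xi$ satisfies $h_0=0$ and $L_{z+\xi}h=E(z)-E(\xi)$.
By Lemma~\ref{lem:key},
\[
 |G-E_0(\xi)|\leq\sum_{n\neq0}w_n|E_n(\xi)| .
\]
Since $v_0=1$ and $|v_n|\leq\frac12$ for $n\neq0$, it follows from
\eqref{eq:w} and \eqref{eq:sums} that
\[
 |G-s^2+\alpha|\leq10^{-6}+0.0015|s|+\tfrac14s^2+0.81|\alpha| .
\]
For $s=0$ and $\alpha=10^{-5}$ this gives $G\leq-0.9\cdot10^{-6}<0$.
Completing the square, we also obtain
\[
 G\geq\tfrac34\bigl(|s|-0.001\bigr)^2-1.75\cdot10^{-6}
      -\alpha-0.81|\alpha| .
\]
For $\alpha=-10^{-5}$ the last two terms add up to $1.9\cdot10^{-6}$,
so $G>0$. For $|s|=0.01$ and $|\alpha|\leq10^{-5}$ the first term
exceeds $6\cdot10^{-5}$, while the others add up to more than
$-2\cdot10^{-5}$. So again $G>0$. \qed

\noindent\textbf{Proof of Theorem~\ref{thm:main}:} Conditions
\eqref{eq:der} and \eqref{eq:val} are strict inequalities on compact
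sets, and $G$ is smooth on $P$. By Lemma~\ref{lem:gap} they therefore
hold for all $b$ in an open neighborhood of $-0.3$. For each such $b$,
Lemma~\ref{lem:signs} with $g=z_1$ and $s=y-\bar z_0$ gives a
generically unfolding quadratic tangency of the arcs \eqref{eq:arcs} at
some $a$ with $|a-a_0|<10^{-5}$. \qed

\section{On the forced damped pendulum equation}
\label{sec:pendulum}

In \cite[Sec.~7]{WZ} it is proved that the time-$2\pi$ map $T_\beta$ of
\[
 \ddot x+\beta\dot x+\sin x=\cos t
\]
has a hyperbolic fixed point for all $\beta$ within $1.2\cdot10^{-10}$
of $0.247133729485$, and a generically unfolding quadratic homoclinic
tangency for some $\beta$ in this interval. We know no way to obtain
the second assertion without validated numerical integration. The first
follows from a standard argument with the maximum principle.

\begin{lemma}
For every real $\beta$ the map $T_\beta$ has a hyperbolic fixed point.
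\end{lemma}
\textbf{Proof:} With $x=\pi+u$ and $\Lambda u=\ddot u+\beta\dot u-u$,
the equation reads $\Lambda u=\cos t+\sin u-u$. Evaluating at the
extrema of a $2\pi$-periodic function $u$ gives
$\|u\|\leq\|\Lambda u\|$ in the supremum norm. Hence $\Lambda^{-1}$
exists on continuous $2\pi$-periodic functions and has norm at most
$1$. The function $\Lambda^{-1}\cos t=(\beta\sin t-2\cos t)/(4+\beta^2)$
has norm at most $\frac12$, and $|\sin u-u|\leq\frac16$ for $|u|\leq1$.
So $u\mapsto\Lambda^{-1}(\cos t+\sin u-u)$ maps the unit ball into
itself, with Lipschitz constant at most $1-\cos1<1$. Its fixed point is
a periodic solution with $\cos u>0$.

A multiplier of modulus one would give a nonzero complex solution of
$\ddot h+\beta\dot h=h\cos u$ for which $\varphi=|h|^2$ is
$2\pi$-periodic. Then
$\ddot\varphi+\beta\dot\varphi=2|\dot h|^2+2\varphi\cos u$. The
integral over a period is zero on the left and positive on the right,
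a contradiction. \qed

\end{document}
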